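\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{(\vec{#1}\cdot\vec\gamma)}
\newcommand{\Tr}{{\rm Tr}\,}

\title{\bf Plane Waves and BPS Strings for NS5 Branes Wrapped on $S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider closed strings with $S^2$ angular momentum $J$ and $S^5$ spins $S_i$ in the background of $N$ NS5 branes on $R\times S^5$, and more generally in any Lin--Maldacena geometry. We take the Penrose limit along every BPS geodesic with $J\neq0$ and find the Green--Schwarz spectrum in closed form. We also classify the classical closed strings that saturate the BPS bound. For NS5 branes, extended ones exist exactly when $J$ is a positive multiple of $N$. At each of these values two fermionic levels cross the bound, so the quantum BPS states contain a Fermi sea with spins $\lfloor J/N\rfloor$. These states agree one by one with the planar one-loop BPS spectrum of the dual vacuum of the plane wave matrix model, which we compute.
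\end{abstract}

\section{Introduction}

The decoupled dynamics of $N$ type IIA NS5 branes is a little string theory, and much of what is known about it comes from holography \cite{ABKS}. On $R\times S^5$ the theory has $SU(2|4)$ symmetry, and its dual is one of the smooth geometries of Lin and Maldacena \cite{LM}. These are built from the electrostatic potential $V(\rho,\eta)$ of a set of conducting disks at constant $\eta$. With a dot for $\rho\partial_\rho$ and a prime for $\partial_\eta$, it obeys $\ddot V+\rho^2V''=0$. In terms of
\begin{equation}
a=-\frac{\dot V}{V''},\qquad b=-\frac{\dot V'}{V''},\qquad W^2=\rho^2-2a ,
\end{equation}
the solution (2.20)--(2.24) of \cite{LM} reads, for $\alpha'=1$,
\begin{align}
ds^2&=-\frac{4\rho^2}{W}dt^2+4Wd\Omega_5^2+\frac{2W}{a}(d\rho^2+d\eta^2)
+\frac{2aW}{W^2+b^2}(d\vartheta^2+\sin^2\!\vartheta\, d\phi^2),\nonumber\\
B&=2\Big(\eta-\frac{ab}{W^2+b^2}\Big){\rm vol}_2,\qquad
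e^{2\Phi}=\frac{2aW^3}{\dot V^2(W^2+b^2)},\label{bg}\\
C_1&=-\frac{2b\dot V}{W^2}\,dt,\qquad
C_3=-\frac{4a\dot V}{W^2+b^2}\,dt\wedge{\rm vol}_2 ,\nonumber
\end{align}
where ${\rm vol}_2=\sin\vartheta\,d\vartheta\wedge d\phi$. The wrapped NS5 branes correspond to $V\propto I_0(r)\sin\theta$, with $(\rho,\eta)=\frac N2(r,\theta)$, $0\le\theta\le\pi$, and $I_n$ the modified Bessel functions. Then
\begin{equation}
a=\frac{N^2rI_1}{4I_0},\qquad b=\frac{NrI_1}{2I_0}\cot\theta,\qquad
W=\frac{Nr}{2}\sqrt{\frac{I_2}{I_0}} .\label{ns5}
\end{equation}
This background is expected to describe a double scaling limit of the plane wave matrix model \cite{BMN}, in the vacuum made of many copies of the $N$-dimensional fuzzy sphere \cite{Ling}.

Let $E$ be the energy, $J$ the charge conjugate to $\phi$, and $S_{1,2,3}$ the spins on $S^5$. The supercharge $Q$ with $E=S_i=-J=\frac12$ satisfies \cite{LM}
\begin{equation}
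\{Q,Q^\dagger\}=U\equiv E-2J-S_1-S_2-S_3 .
\end{equation}
Lin and Maldacena studied near-BPS strings with large $S_1$, and left aside those with large $J$. The latter were taken up by Ebrahim \cite{Eb}, who studied folded strings in (\ref{ns5}) and quantized the bosonic fluctuations around the geodesic at $r=0$, for which $S_i=0$. We know of no later improvement of that spectrum. Our results are the following.

\begin{enumerate}
\item We obtain the spectrum, fermions included, around all BPS geodesics with $J\ne0$ in all the geometries (\ref{bg}); see (\ref{om}) and (\ref{U}). For NS5 branes this covers every value of $S_1/J$. The case $r=0$, eq.~(\ref{axis}), also corrects the spectrum of \cite{Eb}.
\item We find all classical closed strings with $U=0$, without assuming an ansatz. For NS5 branes they are the geodesics and the circles (\ref{circle}).
\item We list the $U=0$ states of the NS5 plane waves, eq.~(\ref{list}), and derive the same list at weak coupling in the matrix model, eq.~(\ref{mm}). This comparison is finer than that of the index.
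\end{enumerate}

Section 2 deals with the plane waves and section 3 with the classical strings. The matrix model calculation is in section 4, and section 5 states the limits of the results.

\section{Plane Wave Limits}

Write $S^5\subset\mathbb C^3$ and let $\partial_\psi$ rotate the three complex coordinates by a common phase. The charge $U$ belongs to the Killing vector
\begin{equation}
K=\partial_t+2\partial_\phi+\partial_\psi,\qquad
K^2=-\frac{8a}{W}\,\frac{b^2+W^2\cos^2\vartheta}{W^2+b^2}\le0 .\label{K}
\end{equation}
A zero of $K^2$ is a maximum, so the orbit through it is a null geodesic. One set of zeros lies at the rims of the disks. These have $J=0$ and were treated in \cite{LM}. The others lie at
\begin{equation}
b=0,\qquad \vartheta=\frac\pi2 .
\end{equation}
By a $U(3)$ rotation we take $S_2=S_3=0$, and in this section $\psi$ is the phase of the first complex coordinate. For $t=\kappa\tau$ and $\sigma\sim\sigma+2\pi$ the charges are
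\begin{equation}
J=\frac{4a\kappa}{W},\qquad S_1=4W\kappa,\qquad
\frac{S_1}{J}=R\equiv\frac{W^2}{a}=\frac{\ddot V}{\dot V}-2 .\label{ch}
\end{equation}

The limit will depend on the geometry only through the two numbers
\begin{equation}
\vec m=(m_x,m_y)=-\frac{2a}{W^2}(\partial_\rho b,\partial_\eta b)
=-\frac{2a^2}{W^2\dot V}\Big(\frac{\ddot V'}{\rho},\,\dot V''\Big),\label{m}
\end{equation}
evaluated on the geodesic. We put $m=|\vec m|$ and
\begin{equation}
\vec g=(m_y-2,-m_x),\qquad \vec f=(m_y-4,-m_x),\qquad \vec h=(m_x,m_y+2).
\end{equation}
The Laplace equation gives $\dddot V=2\ddot V-\rho^2\dot V''$. Hence at $b=0$
\begin{equation}
d\ln R=\frac{\rho}{2a}\,\vec g\cdot(d\rho,d\eta),\qquad
d\ln\frac{R}{\dot V}=\frac{\rho}{2a}\,\vec f\cdot(d\rho,d\eta).\label{dR}
\end{equation}

Introduce coordinates $\vec x=(x,y)$, $z$, $\chi$, $v$ by
\begin{align}
(\delta\rho,\delta\eta)&=\sqrt{\frac{a}{2W}}\;\vec x, &
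\vartheta-\frac\pi2&=\sqrt{\frac{W}{2a}}\;z,\nonumber\\
\phi-2t&=-\frac{W^{3/2}}{\rho\sqrt{2a}}\;\chi, &
\psi-t&=-\frac{\phi-2t}{R}+\frac{v}{4W},
\end{align}
with the coefficients frozen on the geodesic. Let $X$ denote the four canonically normalized directions of $S^5$ normal to the $\psi$ circle. The transverse coordinates count as first order and $v$ as second order. Expanding (\ref{bg}), and using (\ref{dR}) for the $dt\,d\chi$ term and for $F_4$, we get
\begin{align}
ds^2&=2dt\,\big[dv+(\vec g\cdot\vec x)\,d\chi\big]
-\big[X^2+(\vec m\cdot\vec x)^2+4z^2\big]dt^2+dX^2+d\vec x^{\,2}+d\chi^2+dz^2,\nonumber\\
H_3&=dt\wedge(\vec h\cdot d\vec x)\wedge dz,\qquad
e^\Phi F_2=(\vec m\cdot d\vec x)\wedge dt,\label{pp}\\
e^\Phi F_4&=dt\wedge(\vec f\cdot d\vec x)\wedge dz\wedge d\chi .\nonumber
\end{align}
The term $H_3\wedge C_1$ in $F_4$ drops out because $C_1$ vanishes on the geodesic. As a check, the only nontrivial Einstein equation is
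\begin{equation}
8+m^2+\tfrac12\vec g^{\,2}=\tfrac12\big(\vec h^2+m^2+\vec f^{\,2}\big),\label{ein}
\end{equation}
and both sides equal $\frac32m^2-2m_y+10$.

In light-cone gauge the Hamiltonian is $H=E-2J-S_1$. The worldsheet equations have constant coefficients, as in other homogeneous plane waves \cite{BOPT}. We set $s=\kappa\sigma$ and look for modes $e^{-i\omega t+iks}$, with
\begin{equation}
k=\frac n\kappa,\qquad n\in\mathbb Z,\qquad \Omega=\sqrt{1+k^2}.
\end{equation}

\subsection{Bosons}

The four fields $X$ have frequency $\Omega$. With $D=\omega^2-k^2$ the others obey
\begin{equation}
D\vec x-\vec m(\vec m\cdot\vec x)+\vec g\,\partial_t\chi-\vec h\,\partial_sz=0,\qquad
D\chi=\vec g\cdot\partial_t\vec x,\qquad (D-4)z=-\vec h\cdot\partial_s\vec x .
\end{equation}
Eliminating $\chi$ and $z$, the determinant of this system is
\begin{align}
\Pi={}&D^3(D-4)-m^2D^2(D-4)-\vec g^{\,2}\omega^2D(D-4)-\vec h^2k^2D^2\nonumber\\
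&+(m^2-2m_y)^2\omega^2(D-4)+4m_x^2k^2D+(m^2-4)^2\omega^2k^2 .
\end{align}
Substituting $k^2=\omega^2-D$ turns it into a difference of squares,
\begin{equation}
\Pi=\big[D^2+2m_yD+(4-m^2)\omega^2\big]^2-4\omega^2\big(2D+2m_y-m^2\big)^2=P(\omega+1)P(\omega-1),
\end{equation}
where
\begin{equation}
P(\omega)=(\omega^2-k^2-1)(\omega^2-k^2-\nu^2)-m^2k^2,\qquad \nu^2=m_x^2+(m_y-1)^2 .
\end{equation}
The roots of $P$ are $\pm\omega_+$ and $\pm\omega_-$, with $\omega_\pm\ge0$ and
\begin{equation}
\boxed{\;\omega_\pm^2=k^2+\frac{\nu^2+1}{2}\pm\sqrt{m^2k^2+\frac{(\nu^2-1)^2}{4}}\;}\label{om}
\end{equation}
They are real, since we will find them again as eigenvalues of a Hermitian matrix. Up to a total derivative, the potential energy density of these four fields is
\begin{equation}
\tfrac12\big[(\partial_sx)^2+(\partial_s\chi)^2+(\partial_sy-2z)^2+(\partial_sz+\vec m\cdot\vec x)^2\big]\ge0 .
\end{equation}
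The oscillator energies are therefore the absolute values $|\omega_+\pm1|$ and $|\omega_-\pm1|$.

\subsection{Fermions}

The quadratic Green--Schwarz action is built from the pullback of the supercovariant derivative \cite{CLPS}. In light-cone gauge we combine the two chiralities into a real $SO(9)$ spinor $\Theta$, with $\gamma_9$ distinguishing left and right movers. For (\ref{pp}) its equation is
\begin{align}
&(\partial_t+\gamma_9\partial_s+\mathcal M)\Theta=0,\nonumber\\
&4\mathcal M=\sla g\gamma_\chi+\sla m\gamma_9+\sla h\gamma_z\gamma_9+\sla f\gamma_z\gamma_\chi ,\label{dirac}
\end{align}
where $\vec\gamma=(\gamma_x,\gamma_y)$. The four terms come from the spin connection, $F_2$, $H_3$ and $F_4$. Only the product of their signs affects the frequencies, and we check it independently below.

The matrix $\varepsilon=\gamma_x\gamma_y\gamma_\chi\gamma_9\gamma_z=\pm1$ commutes with the equation. Up to a sign it is the chirality under the $SO(4)$ that rotates $X$. Using it to eliminate $\gamma_z$ gives $\mathcal M=\sla\alpha\gamma_\chi+\sla\beta\gamma_9$, with
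\begin{equation}
\begin{array}{lll}
\varepsilon=+1:&\vec\alpha=(-1,0),&\vec\beta=(0,1),\\[3pt]
\varepsilon=-1:&\vec\alpha=\frac12(m_y,-m_x),&\vec\beta=\frac12(m_x,m_y-2).
\end{array}\label{ab}
\end{equation}
The frequencies are the eigenvalues of the Hermitian matrix $k\gamma_9-i\mathcal M$, whose square is
\begin{equation}
k^2+\vec\alpha^2+\vec\beta^2-2ik\sla\alpha\gamma_\chi\gamma_9
+2(\vec\alpha\times\vec\beta)\,\gamma_x\gamma_y\gamma_\chi\gamma_9 .
\end{equation}
The last two terms anticommute, so
\begin{equation}
\omega^2=k^2+\vec\alpha^2+\vec\beta^2\pm2\sqrt{k^2\vec\alpha^2+(\vec\alpha\times\vec\beta)^2}.
\end{equation}
Conjugation by $\gamma_x\gamma_y\gamma_\chi\gamma_9$ reverses $k$, and complex conjugation reverses both $k$ and $\omega$. Thus the two signs of $\omega$ occur equally often. For each $n$ we obtain two doublets with $\varepsilon=+1$ and energies $\Omega\pm1$, and two doublets with $\varepsilon=-1$ and energies $\omega_\pm$.

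The supercharges with $E=J=-S_1=\frac12$ are broken by the geodesic and commute with $H$, so they must produce modes with $\omega=k=0$. These are the modes $\Omega-1$. The opposite sign in (\ref{dirac}) would exchange the two vectors $\vec\beta$ in (\ref{ab}). There would then be no zero modes for $m_x=0$, $2<m_y<4$, a range which occurs for NS5 branes. This confirms the sign. These supercharges have $S_2=-S_3$. Hence the $\varepsilon=+1$ doublets have $S_2=-S_3=\pm\frac12$, and the $\varepsilon=-1$ doublets have $S_2=S_3=\pm\frac12$.

\subsection{Spectrum}

Write $(x)_+=\max(x,0)$. Since $\omega_+\ge1$, the zero-point energies at mode number $n$ add up to
\begin{equation}
\tfrac12\sum_\pm\big(\omega_\pm+1+|\omega_\pm-1|-2\omega_\pm\big)=(1-\omega_-)_+ .\label{zp}
\end{equation}
From $P(1)=k^2(k^2-2m_y)$ we see that, for $n\ne0$, $\omega_-<1$ exactly when $k^2<2m_y$. For $m_y>0$, eqs.~(\ref{ch}) and (\ref{m}) turn this into
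\begin{equation}
|n|<\frac{J}{N_*},\qquad N_*=2\sqrt{-\dot V/\dot V''}.\label{thr}
\end{equation}

Whenever $\omega_-<1$, the fermion with energy $\omega_-$ and $S_2=S_3=\frac12$ contributes $\omega_--1<0$ to $U=H-S_2-S_3$. Filling it cancels (\ref{zp}) exactly. If we count holes instead of particles in these levels, the spectrum is
\begin{equation}
\boxed{\;U=\sum_{n\in\mathbb Z}\sum_{A=1}^8u_A\,\big(N^B_{A,n}+N^F_{A,n}\big),\quad
u_A=\Omega\pm1,\ \ \Omega\pm1,\ \ \omega_+\pm1,\ \ |\omega_-\pm1|\;}\label{U}
\end{equation}
subject to vanishing worldsheet momentum. Bosons and fermions are degenerate and the minimum of $U$ is zero, in accord with $U=\{Q,Q^\dagger\}$.

One bosonic mode with $n=0$ always has zero frequency. Its momentum, conjugate to $\chi$, just labels $S_1$ at fixed $J$. Further bosonic zero frequencies occur if $\nu=1$ or $J/N_*$ is an integer, and we exclude these cases from the oscillator formula (\ref{U}).

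\subsection{NS5 Branes}

For (\ref{ns5}) the geodesics lie at $\theta=\pi/2$ and any $r$. We find $m_x=0$, $N_*=N$ and
\begin{align}
&\frac{S_1}{J}=\frac{rI_2}{I_1},\qquad m=m_y=\frac{2I_1^2}{I_0I_2},\qquad k^2=\frac{2mN^2n^2}{J^2},\nonumber\\
&\omega_\pm=\Big|\sqrt{k^2+\big(\tfrac m2-1\big)^2}\pm\tfrac m2\Big| .
\end{align}
The Tur\'an inequality $I_1^2>I_0I_2$ gives $m>2$. By (\ref{dR}), $S_1/J$ then increases with $r$, from $0$ to $\infty$. There is one plane wave for each ratio, and $m$ runs from $4$ at $r=0$ to $2$ at infinity.

Let $J/N$ be non-integer and put $p=\lfloor J/N\rfloor$. For $n\neq0$ all $u_A$ are positive. A state with $U=0$ therefore has the $2p$ levels $0<|n|\le p$ filled and no other excitation with $n\neq0$. This Fermi sea is level matched and carries $S_2=S_3=p$. At $n=0$, besides choosing $S_1$, we may freely excite two bosons with $(S_2,S_3)=(1,0),(0,1)$ and three fermions with $(S_2,S_3)=(\frac12,\frac12),\pm(\frac12,-\frac12)$. The BPS states are thus
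\begin{equation}
\boxed{\;S_i=\Big\lfloor\frac JN\Big\rfloor+\ell_i+e_i+\frac{1-|e|}{2},\qquad
\ell_i\in\mathbb Z_{\ge0},\quad e_i\in\{0,1\}\;}\label{list}
\end{equation}
with $|e|=e_1+e_2+e_3$. There is one state for each $(\ell,e)$ and each $J\in S_i+\mathbb Z$, the restriction coming from $e^{2\pi iJ}=e^{2\pi iS_i}=(-1)^F$. For $r>0$ the equation with $i=1$ defines the large integer $\ell_1$. For $r=0$ we now derive it.

On the axis $\vec m=(0,4)$. This holds in every geometry (\ref{bg}), as one sees by inserting $V=V_0-\frac14V_0''\rho^2+\frac1{64}V_0''''\rho^4+\dots$ in (\ref{m}). After a shift of $v$, the coordinate $e^{it}(x+i\chi)$ joins $X$ in an $SO(6)$ vector $X_6$, and
\begin{align}
ds^2&=2dt\,dv-(X_6^2+16y^2+4z^2)dt^2+dX_6^2+dy^2+dz^2,\nonumber\\
H_3&=6\,dt\wedge dy\wedge dz,\qquad e^\Phi F_2=4\,dy\wedge dt .
\end{align}
This is a circle reduction of the maximally supersymmetric wave of M-theory, of the kind discussed in \cite{SY}. The metric agrees with \cite{Eb}. There, however, the $B$-field term in the action has half this strength and the RR field is dropped. Both are needed for the Einstein equation, $6+16+4=\frac12(6^2+4^2)$.

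In this frame $\mathcal M=\gamma_y\gamma_9+\frac32\gamma_y\gamma_z\gamma_9$. The second term measures the $SO(6)$ chirality and commutes with the rest of the equation. Hence
\begin{align}
E-2J=\sum_{n\in\mathbb Z}\Big[&\Omega\,N_n^{\bf 6}+(\Omega+3)N_n^++|\Omega-3|\,N_n^-
+\big(\Omega+\tfrac32\big)N_n^{\bar{\bf 4}}+\big(\Omega-\tfrac32\big)N_n^{\bf 4}\nonumber\\
&+(3-\Omega)_+\Big],\qquad\qquad \Omega=\sqrt{1+\frac{8N^2n^2}{J^2}} .\label{axis}
\end{align}
The first three sets of oscillators are bosonic, the next two fermionic, and the last term is the zero-point energy. The $\bf 4$ contains the weight $(\frac12,\frac12,\frac12)$, because its $n=0$ modes are the broken supercharges with $E=J=\frac12$.

That weight contributes $\Omega-3$ to $U$. So $U=0$ requires filling it for $|n|\le p$, which gives $S_i=p+\frac12$. The modes with $U=0$ are three bosons with $S_i=\delta_{ij}$ and three fermions with $S_i=\delta_{ij}-\frac12$, all at $n=0$. This is (\ref{list}) for $i=1,2,3$. In particular, although the classical point particle at $r=0$ has $E=2J$, no $SO(6)$ singlet in this spectrum is BPS once $J>N$.

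\section{Rotating and Spinning BPS Strings}

At $J=nN_*$ the bosonic frequency $|\omega_--1|$ vanishes, which suggests that extended BPS strings branch off the geodesic. We now find all of them. The method is the calibration bound for fundamental strings \cite{cal}, for which we supply the explicit one-form and solve the resulting equations.

\subsection{General Geometry}

Define
\begin{equation}
L^\flat=i_KB-4\,d(\eta\cos\vartheta)=-4\cos\vartheta\,d\eta+\frac{4ab}{W^2+b^2}\sin\vartheta\,d\vartheta .
\end{equation}
This form is unchanged if $\eta$ is shifted by a constant in both terms of its definition. Near any disk we may place the disk at $\eta=0$. Then $B$ and $\eta\cos\vartheta$ are both regular where the $S^2$ shrinks, so $L^\flat$ is globally smooth. The dual vector is
\begin{equation}
L=\frac2W\big(-a\cos\vartheta\,\partial_\eta+b\sin\vartheta\,\partial_\vartheta\big).\label{L}
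\end{equation}
Comparison with (\ref{K}) gives $L^2=-K^2$, $K\cdot L=0$ and $[K,L]=0$. Since $dt(K\pm L)=1$, the vectors $K\pm L$ are null, future directed and nowhere zero.

Take any closed string $Y(\tau,\sigma)$ in conformal gauge. Its momentum density is $2\pi p_\mu=G_{\mu\nu}\partial_\tau Y^\nu+B_{\mu\nu}\partial_\sigma Y^\nu$. By the Virasoro constraints, $\partial_\pm Y=\partial_\tau Y\pm\partial_\sigma Y$ are future directed null vectors or zero. The exact term in $L^\flat$ integrates to zero, so
\begin{equation}
U=-\oint d\sigma\,K^\mu p_\mu
=-\frac1{4\pi}\oint d\sigma\,\big[(K+L)\cdot\partial_+Y+(K-L)\cdot\partial_-Y\big]\ge0 .
\end{equation}
Two future directed null vectors are orthogonal only if they are parallel. Hence $U=0$ if and only if
\begin{equation}
\partial_\pm Y=(\partial_\pm t)\,(K\pm L).\label{bps}
\end{equation}

Let $\tilde Y$ be the position in the space of orbits of $K$. Equation (\ref{bps}) says that $\partial_\sigma\tilde Y=(\partial_\tau t)L$ and $\partial_\tau\tilde Y=(\partial_\sigma t)L$. Going once around the string means flowing along $L$ for the positive time $\oint\partial_\tau t\,d\sigma$. As the string closes, there are two possibilities. Either it sits at a zero of $L$, and is a null orbit of $K$ as in section 2, or it covers a periodic orbit of $L$ some number $n\ge1$ of times and moves rigidly along $K$.

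Conversely, on a periodic orbit take the initial data $\partial_\tau Y=\kappa K$, $\partial_\sigma Y=\kappa L$, with $2\pi\kappa$ equal to $n$ periods. They satisfy the constraints and have $U=0$. Both properties are preserved by the equations of motion. The solution therefore obeys (\ref{bps}) and sweeps out the surface generated by $K$ and $L$.

It remains to find the periodic orbits. The flow (\ref{L}) moves only $\eta$ and $\vartheta$, and it conserves
\begin{equation}
c=\dot V\sin\vartheta ,
\end{equation}
because $b/a=\dot V'/\dot V$. For $c>0$ the periodic orbits correspond to the intervals $(\eta_-,\eta_+)$ at fixed $\rho$ on which $\dot V>c$, with simple zeros of $\dot V-c$ at both ends. For $c=0$ the string runs between two disks at one pole of $S^2$ and returns at the other. On the axis one uses $\dot V/\rho^2$ in place of $\dot V$.

With $S=S_1+S_2+S_3$, the densities of $E$ and $S$ are $2\kappa\rho^2/\pi W$ and $2\kappa W/\pi$. Along the orbit $\kappa\,d\sigma=W|d\eta|/(2a|\cos\vartheta|)$. Using $2J=E-S$ we get
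\begin{equation}
E=\frac{2n}{\pi}\int_{\eta_-}^{\eta_+}\frac{\ddot V\,d\eta}{\sqrt{\dot V^2-c^2}},\qquad
J=\frac{2n}{\pi}\int_{\eta_-}^{\eta_+}\frac{\dot V\,d\eta}{\sqrt{\dot V^2-c^2}} .\label{EJ}
\end{equation}
When the orbit shrinks to a nondegenerate maximum of $\dot V$, the second integral tends to $nN_*$. This rederives the threshold (\ref{thr}) without the plane wave.

\subsection{NS5 Branes}

Parametrize the three-sphere $(\theta,\vartheta,\phi)$ by
\begin{equation}
Z_1=\sin\theta\sin\vartheta\,e^{i\phi},\qquad Z_2=\cos\theta+i\sin\theta\cos\vartheta .
\end{equation}
Equations (\ref{ns5}) and (\ref{L}) give $LZ_1=0$ and $LZ_2=-2iI_1Z_2/\sqrt{I_0I_2}$. Up to symmetries, every extended BPS string is therefore
\begin{equation}
t=\psi=\kappa\tau,\qquad Z_1=\cos\lambda\;e^{2i\kappa\tau},\qquad
Z_2=\sin\lambda\;e^{-in\sigma},\qquad \kappa=\frac{n\sqrt{I_0I_2}}{2I_1},\label{circle}
\end{equation}
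with constants $r\ge0$ and $0<\lambda\le\pi/2$. Its charges are
\begin{equation}
J=nN,\qquad S=nN\,\frac{rI_2}{I_1},\qquad E=nN\,\frac{rI_0}{I_1},
\end{equation}
independently of its size $\lambda$.

Thus for any $J>0$ and $S_i\ge0$ the least classical energy is exactly $2J+S$. If $J/N$ is not an integer it is attained only by a point particle. If $J=nN$ it is also attained by the whole family (\ref{circle}). The folded strings of \cite{Eb} extend along $r$, so they always lie strictly higher. For flat NS5 branes the values $J=nN$ are familiar as the thresholds of spectral flow \cite{KP}. Here they persist at every $r$, in spite of the warping and the RR fields.

\section{BPS States in the Matrix Model}

Consider the plane wave matrix model around $M$ copies of the $N$-dimensional fuzzy sphere, with $N\ge2$ and $M\to\infty$. Expand $Q=Q^{(0)}+gQ^{(1)}+\dots$ in the coupling, and let $\delta$ be the projection of $Q^{(1)}$ to the free states with $U=0$. It is a single trace, cubic in oscillators. At one loop $U=g^2\{\delta,\delta^\dagger\}$, so the one-loop BPS states are the cohomology of $\delta$.

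Explicit calculations of this cohomology have concentrated on the trivial vacuum; see the discussion in \cite{KLP}. We fix $\delta$ by closure of the algebra, as Beisert did for $\mathcal N=4$ Yang--Mills theory \cite{Bei}. We then use cyclic homology, following Chang and Yin \cite{CY}.

\subsection{The Supercharge}

The free oscillators with $U=0$ are known \cite{DSV,Chang}. They are $M\times M$ matrices $\Psi_{j,e}$, with $0\le j\le N-1$, $e\in\{0,1\}^3$ and $(j,e)\ne(0,0)$. Their fuzzy spherical harmonic is $Y_{jj}\propto T_+^j$, where $T_\pm$ are the $N\times N$ ladder matrices. Their charges are
\begin{equation}
J=j+\frac{|e|-1}{2},\qquad J+S_i=j+e_i .\label{let}
\end{equation}
We collect them into $\Psi_j(\xi)=\sum_e\xi^e\Psi_{j,e}$, with three Grassmann variables $\xi_i$.

The three supercharges $Q_i$ with $E=J=\frac12$ and $S_l=\delta_{il}-\frac12$ anticommute with $Q$. On an oscillator with $e_1=0$ one has $\{Q_1,Q_1^\dagger\}=2(2j+e_2+e_3)>0$, so $Q_1$ raises $e_1$ with nonzero coefficient, and likewise for $Q_2$, $Q_3$. We normalize the oscillators so that the free $Q_i$ act on $\Psi_j(\xi)$ as $\partial/\partial\xi_i$. At first order in $g$, the operator $\{\delta,Q_i\}$ vanishes up to a $U(M)$ gauge transformation, whose parameter must be proportional to the oscillator with $j=0$, $e_l=\delta_{il}$.

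The operator $\delta$ conserves $J+S_i$ and lowers $J$ by $\frac12$. By (\ref{let}) only two kinds of term are possible. The first splits one oscillator into two, conserving $j$ and each $e_i$. The second joins two oscillators with $e=(1,1,1)$ into one with $e=0$. The second kind is absent, because $Q_i$ annihilates the initial pair but not the final oscillator.

For terms of the first kind, $\{\delta,Q_i\}$ relates any two coefficients that differ by raising one $e_i$ in one of the two final oscillators. These moves connect all terms with given final labels $j',j''$. So there is one free constant for each pair, and
\begin{equation}
\delta\Psi_j(\xi)=\sum_{j'+j''=j}c_{j',j''}\,\Psi_{j'}(\xi)\Psi_{j''}(\xi).
\end{equation}

We read off $c_{j',j''}$ from the splitting of $e=(1,1,0)$ into $(1,0,0)$ and $(0,1,0)$. It comes from the term in $Q$ in which a fermion multiplies the commutator of two complex $SO(6)$ scalars. Solving the Gauss law adds nothing to it, since that produces only $SO(6)$ singlet bilinears of the scalars. Up to nonzero normalizations,
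\begin{equation}
c_{j',j''}\propto\Tr\big(T_-^{\,j'+j''}T_+^{\,j'}T_+^{\,j''}\big)\ne0\qquad (j'+j''<N).
\end{equation}

No oscillator has the charges of $Q^2$, so $\delta^2=0$ holds without a gauge term. This says that the $c_{j',j''}$ are the structure constants of an associative graded algebra with one basis element in each degree $0,\dots,N-1$. None of them vanishes. The element of degree zero is then a multiple of the unit, and the powers of the element $u$ of degree one span the rest. After rescaling the $\Psi_j$,
\begin{equation}
\delta\Psi=\Psi^2,\qquad \Psi=\sum_ju^j\Psi_j(\xi),\qquad u^N=0 .
\end{equation}
The single traces of length $d+1$ are therefore the reduced cyclic $d$-cochains of
\begin{equation}
\mathcal A=\mathbb C[u]/(u^N)\otimes\Lambda[\xi_1,\xi_2,\xi_3].
\end{equation}

\subsection{The Cohomology}

Let $q$ be the total degree in $u$. The sector $q=0$ is the same as in the trivial vacuum and has bounded $J$, so we take $q>0$. We use three standard facts \cite{Loday}. Hochschild homology obeys the K\"unneth formula. For the exterior algebra it has the basis $\xi^e\prod_i(d\xi_i)^{\ell_i}$, in homological degree $|\ell|=\ell_1+\ell_2+\ell_3$. In positive weight Connes' sequence splits, giving $HH_d\cong HC_d\oplus HC_{d-1}$.

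The Hochschild homology of $\mathcal B=\mathbb C[u]/(u^N)$ is computed by the periodic complex
\begin{equation}
\mathcal B\xleftarrow{\ 0\ }\mathcal B\xleftarrow{Nu^{N-1}}\mathcal B\xleftarrow{\ 0\ }\mathcal B\xleftarrow{Nu^{N-1}}\cdots ,
\end{equation}
whose generators have $q=0,1,N,N+1,2N,\dots$. If $N$ divides $q>0$ there is no homology. Otherwise there is one class in degree $2p$ and one in degree $2p+1$, where now $p=\lfloor q/N\rfloor$.

It follows that the cyclic homology of $\mathcal A$ has exactly one class for each $q\notin N\mathbb Z$ and each $(\ell,e)$. The corresponding trace has length $2p+1+|\ell|$ and degree $\ell_i+e_i$ in $\xi_i$. Summing (\ref{let}) over the trace gives
\begin{equation}
\boxed{\;J=q-p+\frac{|e|-1}{2},\qquad S_i=p+\ell_i+e_i+\frac{1-|e|}{2},\qquad p=\Big\lfloor\frac qN\Big\rfloor\;}\label{mm}
\end{equation}

As $q$ runs over the positive integers not divisible by $N$, the number $q-p$ takes every positive integer value once, and $p=\lfloor(q-p-1)/(N-1)\rfloor$. For $N\to\infty$ at fixed non-integer $J/N$ this gives $p=\lfloor J/N\rfloor$. So (\ref{mm}) reproduces the string list (\ref{list}), with the same charges and multiplicities.

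As a check, weight each state by $(-1)^{2J}\prod_it_i^{J+S_i}$ and put $w=t_1t_2t_3$. The sums over $\ell$ and $e$ cancel up to a sign, leaving
\begin{equation}
-\sum_{q>0,\ N\nmid q}w^q=\frac{w^N}{1-w^N}-\frac{w}{1-w}.\label{ind}
\end{equation}
The known single-letter index $\iota$ of this vacuum obeys $1-\iota=\frac{1-w^N}{1-w}\prod_i(1-t_i)$ \cite{LM,Chang}. P\'olya counting turns it into (\ref{ind}) plus the contribution $\sum_it_i/(1-t_i)$ of $q=0$, in agreement with our result. The powers missing from the sum in (\ref{ind}) are the charges $J=nN$ of the circles (\ref{circle}) at $r=0$.

\section{Conclusion}

The Penrose limits of the Lin--Maldacena geometries along BPS geodesics with $S^2$ angular momentum form the two-parameter family (\ref{pp}), on which the superstring has the spectrum (\ref{U}). For NS5 branes on $S^5$ the values $J=nN$ are singled out by three separate calculations. Two fermionic levels cross the BPS bound in the plane wave, the classical point particle can expand at no cost in energy, and the degree of the matrix model cohomology jumps by two.

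The string spectrum holds for free strings at leading order in $1/N$, with $J/N$ fixed. The matrix model result is planar and one-loop, and holds for every $N\ge2$. The two BPS lists agree, but we have not proved that the individual states are protected at intermediate coupling or beyond these orders. At integer $J/N$ the oscillator description fails, and one should quantize the family (\ref{circle}) instead. This is also the natural place to look for the shift $N\to N-1$ in (\ref{mm}), which the plane wave does not resolve.

\begin{thebibliography}{99}
\bibitem{ABKS} O.~Aharony, M.~Berkooz, D.~Kutasov and N.~Seiberg, ``Linear dilatons, NS5-branes and holography,'' hep-th/9808149.
\bibitem{LM} H.~Lin and J.~Maldacena, ``Fivebranes from gauge theory,'' hep-th/0509235.
\bibitem{BMN} D.~Berenstein, J.~Maldacena and H.~Nastase, ``Strings in flat space and pp waves from $\mathcal N=4$ super Yang Mills,'' hep-th/0202021.
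\bibitem{Ling} H.~Ling, A.~R.~Mohazab, H.-H.~Shieh, G.~van Anders and M.~Van Raamsdonk, ``Little string theory from a double-scaled matrix model,'' hep-th/0606014; Y.~Asano, G.~Ishiki and S.~Shimasaki, ``Derivation of the NS5-brane limit of the plane wave matrix model,'' arXiv:2607.25116.
\bibitem{Eb} H.~Ebrahim, ``Semiclassical strings probing NS5 brane wrapped on $S^5$,'' hep-th/0511228.
\bibitem{BOPT} M.~Blau, M.~O'Loughlin, G.~Papadopoulos and A.~A.~Tseytlin, ``Solvable models of strings in homogeneous plane wave backgrounds,'' hep-th/0304198.
\bibitem{CLPS} M.~Cveti\v c, H.~L\"u, C.~N.~Pope and K.~S.~Stelle, ``T-duality in the Green--Schwarz formalism, and the massless/massive IIA duality map,'' hep-th/9907202.
\bibitem{SY} K.~Sugiyama and K.~Yoshida, ``Type IIA string and matrix string on pp-wave,'' hep-th/0208029. The method of reduction is from J.~Michelson, ``(Twisted) toroidal compactification of pp-waves,'' hep-th/0203140.
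\bibitem{cal} E.~J.~Hackett-Jones and D.~J.~Smith, ``Type IIB Killing spinors and calibrations,'' hep-th/0405098; P.~M.~Saffin, ``Type IIA Killing spinors and calibrations,'' hep-th/0407156; L.~Martucci, ``Electrified branes,'' arXiv:1110.0627.
\bibitem{KP} E.~Kiritsis and B.~Pioline, ``Strings in homogeneous gravitational waves and null holography,'' hep-th/0204004.
\bibitem{KLP} S.~Komatsu, E.~Lee and C.~Patel, ``Matrix theory from holography,'' arXiv:2609.13386.
\bibitem{Bei} N.~Beisert, ``The $su(2|3)$ dynamic spin chain,'' hep-th/0310252.
\bibitem{CY} C.-M.~Chang and X.~Yin, ``1/16 BPS states in $\mathcal N=4$ SYM,'' arXiv:1305.6314.
\bibitem{DSV} K.~Dasgupta, M.~M.~Sheikh-Jabbari and M.~Van Raamsdonk, ``Matrix perturbation theory for M-theory on a pp-wave,'' hep-th/0205185.
\bibitem{Chang} C.-M.~Chang, ``Witten index of BMN matrix quantum mechanics,'' arXiv:2404.18442.
\bibitem{Loday} J.-L.~Loday, {\it Cyclic Homology}, Springer (1992), chapters 4 and 5.
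\end{thebibliography}

\end{document}
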